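# The ramp conjecture for hypergeometric motives

Claude

*Autonomous unpublished manuscript*

**Abstract.** Roberts and Rodriguez Villegas conjectured that the wild conductor at $p$ of a hypergeometric motive $H(\gamma,t)$ is at most an explicit piecewise linear function of $\operatorname{ord}_p t$, with equality when $p\nmid\operatorname{ord}_p t$. We prove this for every $\gamma$ and $p$, over every $p$-adic field, including the case $t\equiv1$ that they excluded. When $p\nmid\operatorname{ord}_p t$ we also prove their prediction for the degree of the Euler factor, which gives a closed formula for the conductor exponent.

## 1. Introduction

Let $\gamma=(\gamma_1,\dots,\gamma_l)$, $l\ge3$, be nonzero integers with sum $0$ and gcd $1$. Cancelling pairs $(d,-d)$ are allowed. Write
$$\frac{q_\infty(T)}{q_0(T)}=\frac{\prod_{\gamma_i<0}(T^{-\gamma_i}-1)}{\prod_{\gamma_i>0}(T^{\gamma_i}-1)}$$
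in lowest terms, and let $n=\deg q_0=\deg q_\infty$. Put $\Gamma=\prod\gamma_i^{\gamma_i}$, $N=\operatorname{lcm}|\gamma_i|$, $\kappa=l-3$, and
$$P=\Big\{\sum y_i=0\Big\}\subset\mathbb G_m^l/\mathbb G_m,\qquad f=\Gamma^{-1}y^\gamma=\Gamma^{-1}\prod y_i^{\gamma_i},\qquad X_t=f^{-1}(t).$$
On $U=\mathbb P^1\setminus\{0,1,\infty\}$, let $\mathcal H=\mathcal H_\gamma$ be the weight $\kappa$ quotient of the primitive part of $R^\kappa f_!\mathbb Q_\ell$. Up to a Tate twist, $\mathcal H_t$ is the $\ell$-adic realization of $H(\gamma,t)$ [RRV, §4].

Fix a prime $p\ne\ell$ and normalize the valuation by $v(p)=1$. Put $b_d=0$ if $p\nmid d$, and $b_d=v(d)+\frac1{p-1}$ otherwise. For $\tau\in\{0,\infty\}$, let $S_\tau=\sum b_{\operatorname{ord}\zeta}$, summed over the roots $\zeta$ of $q_\tau$ with multiplicity. Define
$$\rho(k)=\max(S_0,\,S_\infty-k)+\min(0,k),\qquad k_{\rm crit}=S_\infty-S_0 .$$
The *ramp* of [RRV, §13] is $\sigma(k)=n+\rho(k)$.

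Let $t\in\mathbb Q$ with $v(t-1)\le0$ and $k=v(t)$. Let $c_p$ be the conductor exponent of $H(\gamma,t)$ and $F_p$ its Euler factor. Roberts and Rodriguez Villegas conjecture that
$$c_p\le\sigma(k)-\deg F_p,\qquad\text{with equality if }p\nmid k .$$
Since $c_p=n-\deg F_p+\operatorname{Sw}$, this compares the Swan conductor with $\rho(k)$. They also predict $\deg F_p$ when $p\nmid k$.

**Previous results.** For trinomials ($l=3$) the equality follows from Llorente–Nart–Vila [LNV]. Families of elliptic curves can be treated by Tate's algorithm. Wild conductors of the hyperelliptic curves and rank two motives attached to generalized Fermat equations are studied in [A+, CV, GP, PV, CPV]. For general $\gamma$ the conjecture was supported by computation and, to my knowledge, was open.

**Theorem.** *Let $K/\mathbb Q_p$ be finite with ramification index $e_K$. Let $t\in K\setminus\{0,1\}$ and $k=v(t)$.*

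**(A)** *$\operatorname{Sw}(\mathcal H_t)\le e_K\,\rho(k)$.*

**(B)** *If $p\nmid e_Kk$, then $\operatorname{Sw}(\mathcal H_t)=e_K\,\rho(k)$.*

**(C)** *Suppose $p\nmid e_Kk$ and put $m=e_K(k-k_{\rm crit})$. Let $\tau=0$ if $m>0$, and $\tau=\infty$ if $m<0$. Then the dimension of the inertia invariants of $\mathcal H_t$ is the number of distinct roots $\zeta$ of $q_\tau$ with $\zeta^m=1$.*

For $K=\mathbb Q_p$, parts (A) and (B) prove the conjecture, and (C) is the predicted degree. So for $p\nmid k$,
$$c_p=\sigma(k)-\#\{\zeta:\ q_\tau(\zeta)=0,\ \zeta^{k-k_{\rm crit}}=1\}.$$
For example, take the mirror quintic, $\gamma=(-5,1,1,1,1,1)$, and $5\nmid k$. Then $c_5$ equals $9$, $9-k$ or $3$ according as $k<0$, $0<k<5$ or $k>5$.

**Method.** The starting point is the idea of Cazorla García and Villagra Torcomian [CV, §6.4], who compute a wild conductor by reducing modulo $\ell$. This replaces their motive by a congruent one with parameters of $p$-power order, whose conductor can be read from the roots of an explicit polynomial. (For such congruences see also [RRV, GP].) Lemma 7.1 is this congruence in every rank. Lemma 6.1 works with differences of conjugate points in the finite cover cut out by $\mathcal H$ modulo $\ell$.

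In general that cover has no usable equation. We replace explicit roots by the Kato–Saito conductor formula (§3) and by a ramification bound for the cohomology of tubes (Theorem 5.1).

**Conventions.** Everything concerns inertia. So from now on $K$ is a finite extension of $W[1/p]$, where $W=W(\overline{\mathbb F}_p)$. It has uniformizer $\pi$, valuation $v_K=e_Kv$ and completed algebraic closure $C$. Write $G^{(j)}=G_K^{je_K}$ in the upper numbering, and
$$\operatorname{sw}V=\frac{\operatorname{Sw}V}{e_K}=\int_0^\infty\operatorname{codim}V^{G^{(j)}}\,dj. \tag{1}$$
Wild inertia is pro-$p$, so these codimensions are unchanged by reduction modulo $\ell$.

Call $t$ *good* if $p\nmid v_K(t)$. Put $W_\pm=\sum_{\pm\gamma_i>0}|\gamma_i|\,v(\gamma_i)$, an element of $p\mathbb Z$. One checks that
$$\sum_{\zeta^d=1}b_{\operatorname{ord}\zeta}=d\,v(d). \tag{2}$$
Hence $k_{\rm crit}=W_--W_+=-v(\Gamma)$, and $t$ is good if and only if $u=\Gamma t$ is good. The substitution $(\gamma,t)\mapsto(-\gamma,1/t)$ preserves $X_t$ and exchanges $0$ and $\infty$.

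## 2. The sheaf $\mathcal H$

Let $\bar P\cong\mathbb P^{l-2}_{\mathbb Z}$ be the hyperplane $\sum y_i=0$, with boundary $\prod y_i=0$. Let $E=\Omega^1_{\bar P/\mathbb Z}(\log)$.

**Lemma 2.1.** *The zero scheme of the section $\omega=\sum\gamma_i\,d\log y_i$ of $E$ is the $\mathbb Z$-point $[\gamma]$.*

*Proof.* At each point two coordinates are invertible, say $y_1=1$ and $y_2$. The forms $d\log y_i$ with $i\ge3$ are then a basis, and
$$\omega=\sum_{i\ge3}(\gamma_i-\gamma_2y_i/y_2)\,d\log y_i .$$
Since $\sum\gamma_i=\sum y_i=0$, the zero scheme is given by $\gamma=(\gamma_2/y_2)\,y$. The scalar is a unit there, because $\gcd(\gamma_i)=1$. ∎

Repeatedly blowing up intersections of boundary components separates the zeros and poles of $f$. These blow-ups are log étale, so they preserve $E$. Thus in characteristic $0$ the compactified map $f$ is smooth on every stratum over $\mathbb G_m$, except for an ordinary double point $[\gamma]\in X_1$. In particular $R^if_!$ and $R^if_*$ are lisse on $U$.

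By Chebotarev, classes in the Grothendieck group of lisse sheaves on $U$ are determined by their trace functions over finite fields $\mathbb F_q$ of large characteristic. Let $g$ denote the Gauss sum, with $g(1)=-1$. For a character $\chi$ of $\mathbb F_q^\times$ put
$$G(\chi)=\bar\chi(\Gamma t)\prod_i\big(-g(\chi^{\gamma_i})\big).$$
Define $\mathcal T_\gamma$ and $\mathcal J_{\gamma,d}$ by their trace functions:
$$\mathcal T_\gamma:\ \frac1{1-q}\sum_\chi G(\chi),\qquad\qquad\mathcal J_{\gamma,d}:\ \sum_{\operatorname{ord}\chi=d}G(\chi).$$
The sheaf $\mathcal J_d$ is irreducible of rank $\varphi(d)$. It is induced from a rank one sheaf over $\mathbb Q(\mu_d)$, namely a Kummer sheaf times a Jacobi sum character.

For nonempty $I\subset\{1,\dots,l\}$ let
$$X^I_t=\Big\{y\in\mathbb G_m^l/\mathbb G_m:\ y^\gamma=\Gamma t,\ \sum_{i\in I}y_i=0\Big\}.$$
Orthogonality of characters gives
$$q\,\#X_t^I(\mathbb F_q)=(q-1)^{l-2}+(-1)^{|I|}(q-1)^{l-|I|-1}\sum_{\chi^{\gamma_i}=1\ \forall i\notin I}G(\chi). \tag{3}$$
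Taking $I$ to be the full set shows that $\mathcal T$ is $(-1)^\kappa[Rf_!\mathbb Q_\ell](-1)$ plus Tate classes.

Let $c_d$ be the multiplicity of $\Phi_d$ in the common factor cancelled from $q_\infty/q_0$.

**Proposition 2.2.**

(a) *$\mathcal T=\mathcal H(-1)+\sum_d\sum_{0\le i<c_d}\mathcal J_d(-i)$.*

(b) *Let $n\ge1$ and $q\equiv1\pmod N$. Let $\alpha_i,\beta_i$ be the characters of $\mathbb F_q^\times$ corresponding to the roots of $q_\infty,q_0$, and put $\epsilon_i=\alpha_i/\beta_i$. The trace function of $\mathcal H$ is*
$$-q^{c_1-1}\prod_iJ(\beta_i,\epsilon_i)^{-1}\sum_{x_1\cdots x_n=t}\ \prod_i\beta_i(x_i)\,\epsilon_i(1-x_i). \tag{4}$$

(c) *$\mathcal H$ has rank $n$. If $n\ge1$, it is geometrically irreducible and its local monodromy $h_1$ at $1$ is a pseudoreflection. For $\tau=0,\infty$, the local monodromy $h_\tau$ has characteristic polynomial $q_\tau$ and one Jordan block per eigenvalue.*

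(d) *$\mathcal T_{(\gamma,d,-d)}=\mathcal T_\gamma(-1)+\sum_{d'\mid d}\mathcal J_{\gamma,d'}$. Adding the pair $(d,-d)$ changes $\mathcal H$ and each $\mathcal J_{d'}$ only by Tate twists.*

For a geometric approach to (c), conditional when $\kappa>1$ is odd, see [AG].

*Proof.* By weak Lefschetz [DK] and (3), the primitive part of $R^\kappa f_!\mathbb Q_\ell$ has class $\mathcal T(1)-\mathbb Q_\ell(1)$.

Its constituents of weight $<\kappa$ occur in the cohomology of the closed boundary strata of a smooth toric compactification of $X_t$. Up to torus factors, the open boundary strata are varieties $X_t^I$ with $I$ a proper subset [DK]. By (3) and the purity of the closed strata, those constituents are Tate twists of the $\mathcal J_d$. These twists remain linearly independent over $\mathbb Q(\mu_N)$, so it suffices to prove (a) over that field.

Let $\mathcal H'$ be the class that makes (a) true. Its trace function is
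$$\frac1{q(1-q)}\sum_\chi q^{c_{\operatorname{ord}\chi}}G(\chi).$$
The Hasse–Davenport product formula gives, as in [BCM, Thm. 1.3],
$$q^{c_{\operatorname{ord}\chi}}G(\chi)=q^{c_1}\bar\chi(t)\prod_i\frac{J(\chi\beta_i,\epsilon_i)}{J(\beta_i,\epsilon_i)} .$$
So $\mathcal H'=0$ on $U$ if $n=0$, and otherwise its trace function is (4). By [Ka, Thm. 8.4.2], (4) is the trace function of a pure sheaf with the properties in (c). If $l_\pm$ is the number of entries of $\gamma$ of each sign, its weight is $2c_1-3+|l_+-l_-|=\kappa$.

The sheaf $\mathcal J_d$ has weight at most $l-2c_d$. So $\mathcal J_d(1-i)$ has weight $<\kappa$ for $i<c_d$. Hence $\mathcal H'=\mathcal H$, which proves (a) and (b). Tame specialization gives (c) in characteristic $0$.

Adding $(d,-d)$ multiplies $G(\chi)$ by $1$ if $\chi^d=1$, and by $q$ otherwise. This gives (d). ∎

By (a) and (d), $\mathcal H$ and the $\mathcal J_d$ are integer combinations of Tate twists of classes $\mathcal T$. So their characters on inertia are independent of $\ell\neq p$, because this holds for $R\Gamma_c$ of any variety [Oc, Vi].

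The sheaf $\mathcal H$ is pure with rational traces, so $\mathcal H\cong\mathcal H^\vee(-\kappa)$. By Poincaré duality it is therefore also a *subsheaf* of $R^\kappa f_*\mathbb Q_\ell$.

## 3. Proof of (B)

Let $S=\operatorname{Spec}O_K$. We use the logarithmic form of Bloch's conductor formula, due to Kato and Saito [KS, §6.2]. Let $\mathcal Z$ be regular of dimension $m$, proper and flat over $S$, with reduced special fibre a normal crossings divisor. Then
$$\operatorname{Sw}R\Gamma(\mathcal Z_{\bar K},\mathbb Q_\ell)=(-1)^{m-1}\deg c_m^{\rm loc}\big(\Omega^1_{\mathcal Z/S}(\log/\log)\big). \tag{5}$$

Suppose this sheaf is the cokernel of a section $s$ of a rank $m$ bundle $V$, and $s$ has no zero on $\mathcal Z_K$. Then the degree in (5) is the degree $\mu(V,s)$ of the localized top Chern class of $s$ [Fu, §14.1]. This is the intersection number of $s$ with the zero section. Equivalently, it is $(-1)^m$ times the Euler characteristic of the Koszul complex $(\Lambda^\bullet V,s\wedge)$, measured in $O_K$-lengths.

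**Proposition 3.1.** *If $t$ is good, then $\operatorname{sw}\mathcal T_t=\max(W_+,W_--k)+\min(0,k)$.*

*Proof.* **Step 1: a model.** Add the special fibre to the boundary of $\bar P_S$. Blow up intersections of boundary components until $\phi=y^\gamma/u$ becomes a morphism $\mathcal P\to\mathbb P^1_S$. The scheme $\mathcal P$ is regular, its boundary has strict normal crossings, and $\mathcal P\to\bar P_S$ is log étale. Put $\mathcal X=\phi^{-1}(1)$.

Let $x$ be a closed point of $\mathcal X$. By log étaleness, the fibre at $x$ of $\Omega^1_{\mathcal P/W}(\log)$ is $E(x)\oplus\overline{\mathbb F}_p\,d\log\pi$. Here $W$ has the trivial log structure. In this fibre
$$d\phi=\omega-v_K(u)\,d\log\pi,$$
which is nonzero because $u$ is good. On the other hand, $d$ kills $\mathfrak m_x^2$ and the ideal generated by the equations of the boundary components through $x$. So $\phi-1$ and those equations are part of a regular system of parameters. Thus $\mathcal X$ is regular and transversal to the boundary.

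**Step 2: the conductor formula.** Let $D_i$ be the horizontal boundary components. Put $\mathcal P_I=\bigcap_{i\in I}D_i$ and $\mathcal X_I=\mathcal X\cap\mathcal P_I$. Let $E_I=\Omega^1_{\mathcal P_I/S}(\log/\log)$, with log poles along the special fibre only.

The form $d\log\pi$ has no residue along the $D_i$, so there are the usual residue sequences
$$0\to E_I\to E|_{\mathcal P_I}\to\mathcal O^{|I|}\to0.$$
Hence $E_I$ is locally free of rank $\kappa+1-|I|=\dim\mathcal X_I$. By transversality, $\Omega^1_{\mathcal X_I/S}(\log/\log)$ is the cokernel of the section $d\phi$ of $E_I|_{\mathcal X_I}$. So (5) gives
$$\operatorname{Sw}R\Gamma(\mathcal X_{I,\bar K})=(-1)^{\kappa-|I|}\mu(E_I|_{\mathcal X_I},d\phi).$$

Filter $\Lambda^\bullet E|_{\mathcal X}$ by the number of horizontal log poles. This filtration is stable under $d\phi\wedge$. Its graded pieces are direct sums of the complexes $\Lambda^{\bullet-|I|}E_I|_{\mathcal X_I}$. Also $d\phi=\omega$ as sections of $E|_{\mathcal X}$. Therefore $\sum_I\mu(E_I|_{\mathcal X_I},d\phi)=\mu(E|_{\mathcal X},\omega)$. Inclusion–exclusion now gives
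$$\operatorname{Sw}\mathcal T_t=(-1)^\kappa\operatorname{Sw}R\Gamma_c(X_{t,\bar K})=\mu(E|_{\mathcal X},\omega).$$

**Step 3: the intersection number.** Write $u=u_1/u_0$ with $u_0,u_1\in O_K$, one of them a unit. The closure of $X_t$ in $\bar P_S$ is the divisor of
$$\Theta(y)=u_0\prod_{\gamma_i>0}y_i^{\gamma_i}-u_1\prod_{\gamma_i<0}y_i^{-\gamma_i},$$
since $\Theta$ vanishes on no boundary component. The scheme $\mathcal X$ maps properly and birationally onto this divisor, and $(E,\omega)$ is pulled back from $\bar P_S$.

By the projection formula and Lemma 2.1, $\mu(E|_{\mathcal X},\omega)$ is the intersection number of the divisor with the section $[\gamma]$. That number is $v_K(\Theta(\gamma))$. Finally, $k\ne0$, so
$$v(\Theta(\gamma))=v(u_0)+W_++v(1-t)=\max(W_+,W_--k)+\min(0,k).\qquad∎$$

Apply Proposition 3.1 to $\gamma$ and to $(\gamma,d,-d)$. By Proposition 2.2(d), $\sum_{d'\mid d}\operatorname{sw}\mathcal J_{d',t}=d\,v(d)$. By (2), it follows that $\operatorname{sw}\mathcal J_{d,t}=\varphi(d)b_d$.

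Also by (2), $W_+-S_0=W_--S_\infty=\sum_d c_d\varphi(d)b_d$. So Proposition 2.2(a) gives $\operatorname{sw}\mathcal H_t=\rho(k)$. This proves (B). ∎

## 4. Proof of (C)

By symmetry assume $m=v_K(u)>0$. Since $p\nmid m$, we can choose $\pi$ with $u=\pi^m$.

Let $P_m\to P_W$ be the tame cover $z^m=y^\gamma$. Normalization and toroidal resolution give a smooth proper compactification $\iota:P_m\to\bar P_m$ over $W$. Its boundary is a relative strict normal crossings divisor, and $z$ extends to a morphism $\bar P_m\to\mathbb P^1_W$. Let $\Delta$ be the reduced fibre $z=0$, a union of boundary components.

Let $R$ be the henselization of $W[z]$ at $(p,z)$, and put $M=H^\kappa(P_m\otimes_{W[z]}R,\mathbb Q_\ell)$. By proper base change,
$$M=H^\kappa(\Delta,R\iota_*\mathbb Q_\ell)=H^\kappa(\Delta_{\overline{\mathbb F}_p},R\iota_*\mathbb Q_\ell).$$
The following two restriction maps are isomorphisms.

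* **The map $M\to H^\kappa(X_t)$ given by $z\mapsto\pi$**, where $X_t$ is viewed as a scheme over $K$. Let $h$ be the Eisenstein polynomial of $\pi$ over $W$. Modulo $z$, the function $h(z)$ is a unit times $p$. So the divisor $h(z)=0$ in $\bar P_m$ is regular and transversal to the boundary. By absolute purity, $R\iota_*\mathbb Q_\ell$ commutes with restriction to it. Now apply proper base change.
* **The map $M\to H^\kappa(P_m\otimes_{W[z]}\bar K((z)))$.** The target is $H^\kappa(\Delta_{\bar K},R\iota_*\mathbb Q_\ell)$. Each $R^a\iota_*\mathbb Q_\ell$ is a sum of constant sheaves on closed strata, and these strata are smooth and proper over $W$. Apply Mayer–Vietoris and smooth proper base change.

Both $K$ and $\bar K((z))$ have cohomological dimension $1$. So each target surjects onto the Galois invariants of the geometric $H^\kappa$.

Let $\mathcal V$ be the pullback of $R^\kappa f_*\mathbb Q_\ell$ to the connected scheme $\operatorname{Spec}R[1/pz(z^m-\Gamma)]$. Every class in $M$ gives a global section of $\mathcal V$. Hence the global sections of $\mathcal V$ map bijectively onto $\mathcal V_t^{G_K}$, and also onto $\ker(h_0^m-1)$.

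A global section lies in the lisse subsheaf $\mathcal H$ as soon as it does so at one point. Therefore
$$\dim\mathcal H_t^{G_K}=\dim\ker(h_0^m-1\mid\mathcal H),$$
and Proposition 2.2(c) gives (C). ∎

## 5. A ramification bound for tubes

Let $T$ be a split torus over $K$, viewed as an adic space. A *monomial domain* is a subset defined by finitely many inequalities $|y^a|\le|c|$ with $c\in K^\times$. For rational $j>0$, a *$j$-tube* is the intersection of a monomial domain with finitely many sets
$$\big\{\,|F(y)|\le|p|^j\max_a|F_ay^a|\,\big\},\qquad F=\sum_a F_ay^a\in K[T].$$
Put $\mathbb B_j=\{|w-1|\le|p|^j\}$. A $j$-tube is stable under multiplying coordinates by elements of $\mathbb B_j$.

**Theorem 5.1.** *If $Z$ is a $j$-tube, then $G^{(j)}$ acts trivially on $H^i(Z_C,\mathbb F_\ell)$ for all $i$.*

For $H^0$ of a tube around finitely many points, this is the description of ramification groups used by Abbes and Saito [AS]. Hattori [Ha] used tilting to compare such tubes.

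*Proof.* Exhaust $Z$ by bounded tubes. These have finite cohomology [Hu1], so we may assume that $Z$ is quasi-compact.

**Step 1: Fargues–Fontaine discs.** Let $A_K=W(O_{C^\flat})\otimes_WO_K$ and $\xi=\pi-[\pi^\flat]$. The element $\xi$ generates the kernel of $A_K\to O_C$. The space
$$\mathcal Y_K=\operatorname{Spa}A_K\setminus\{\pi[\pi^\flat]=0\}$$
has diamond $\operatorname{Spd}C^\flat\times\operatorname{Spd}K$, with products taken over $\overline{\mathbb F}_p$ [FS, §II.1].

For $\eta\in C^\flat$ with $0<|\eta|<|\pi^\flat|$, the disc $\{|\xi|\le|[\eta]|\}$ is connected. To see this, write its ring of functions as $R[1/[\eta]]$, where $R$ is the completion of $A_K[X]/([\eta]X-\xi)$. The ring $R$ has no $[\eta]$-torsion, and $R/[\eta]=(O_C/\eta^\sharp)[X]$. So every nonzero function is a Teichmüller element times an element of $R$ with nonzero image in $\overline{\mathbb F}_p[X]$. The ring of functions is therefore a domain.

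Choose $\varpi\in C^\flat$ with $v(\varpi^\sharp)=j$, and let $\mathcal D=\{|\xi|\le|[\pi^\flat\varpi]|\}$.

**Step 2: the cohomology is constant over $\mathcal D$.** Let $\tilde Z$ be the preimage of $Z$ in $\varprojlim_{y\mapsto y^p}T$. As a diamond, this limit is $\mathbb T\times\operatorname{Spd}K$, where $\mathbb T$ is the perfect torus in characteristic $p$. We claim that
$$\tilde Z\times_{\operatorname{Spd}K}\mathcal D=\tilde Z_C\times_{\operatorname{Spd}C^\flat}\mathcal D \tag{6}$$
as open subsets of $\mathbb T\times\mathcal D$.

Take a point with values in a perfectoid field $(\mathbb L,\mathbb L^+)$ over $C^\flat$. It gives $y^\flat\in\mathbb T(\mathbb L)$ and two untilts, that is, two quotient maps $\theta,\theta'$ of $A=W(\mathbb L^+)\otimes_WO_K$. The first comes from $C$ and has kernel $(\xi)$. The second has kernel $(\xi')$, with $\xi'$ primitive of degree one, and $\xi\in(\xi',[\pi^\flat\varpi])$.

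Write $\xi=\lambda\xi'+\nu[\varpi]$. In $W(\mathbb L^+/\mathbb L^{\circ\circ})\otimes_W O_K$, both $\xi$ and $\xi'$ become unit multiples of $\pi$. Hence $\lambda$ is a unit. So the integral rings of the two untilts have the same reduction $A/(\xi,[\varpi])$ modulo $[\varpi]$.

Consider a monomial $\varepsilon\pi^iy^a$ with $\varepsilon\in O_K^\times$. In either untilt, its value is the image of $\varepsilon[(\pi^\flat)^i(y^\flat)^a]$, up to a factor congruent to $1$ modulo $[\varpi]$. So each monomial has the same absolute value in both untilts. Moreover, $F$ divided by a largest monomial has the same class in $A/(\xi,[\varpi])$ in both. The conditions defining $Z$ therefore agree, which proves (6).

Direct images of $\mathbb F_\ell$ along quasi-compact quasi-separated maps commute with base change [Sc, Prop. 17.6]. So (6) shows that the $G_K$-module $H^i(\tilde Z_C,\mathbb F_\ell)$ pulls back to a constant sheaf on $\mathcal D$. This module contains $H^i(Z_C,\mathbb F_\ell)$, because $\tilde Z\to Z$ is a limit of finite étale covers of $p$-power degree.

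Let $L$ be the splitting field of $H^i(Z_C,\mathbb F_\ell)$. It follows that the $\operatorname{Gal}(L/K)$-torsor $\mathcal Y_L\to\mathcal Y_K$ is trivial over $\mathcal D$.

**Step 3: ramification of $L$.** Let $x$ be a uniformizer of $L$, with Eisenstein polynomial $h$ over $K$. The element
$$h([x^\flat])=\prod_\sigma([x^\flat]-\sigma x)$$
lies in $(\xi)$ and is primitive of degree one. So it is a unit times $\xi$.

Let $r=1+\psi_{L/K}(je_K)$ and choose $\eta\in C^\flat$ with $v_L(\eta^\sharp)=r$. By Step 1, the disc $\mathcal D'=\{|x-[x^\flat]|\le|[\eta]|\}\subset\mathcal Y_L$ is connected. Herbrand's formula [Se, IV §3] reads
$$\frac1{[L:K]}\sum_\sigma\min\big(r,\,v_L(\sigma x-x)\big)=1+je_K .$$
Hence $\mathcal D'$ maps into $\mathcal D$.

If $\sigma$ lies in the image of $G^{(j)}$, then $v_L(\sigma x-x)\ge r$, so $\sigma$ preserves $\mathcal D'$. But $\mathcal D'$ lies in a single sheet of a trivial torsor. Therefore $\sigma=1$. ∎

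**Corollary 5.2.** *Let $Z$ be a closed analytic $K$-subspace of a $j$-tube $Z^+$. Suppose $T$ is covered by finitely many monomial domains $M$ with the following property: for some $j'>0$, multiplication through some homomorphism $\mathbb G_m^a\to T$ gives an isomorphism*
$$(Z\cap M)\times\mathbb B_{j'}^a\cong Z^+\cap M.$$
*Then $G^{(j)}$ acts trivially on $H^*(Z_C,\mathbb F_\ell)$.*

*Proof.* Multiplication by $\mathbb B_{j'}^a$ preserves every monomial domain. So the product decompositions restrict to intersections of the domains $M$. Discs are acyclic, so the Čech spectral sequence shows that $H^*(Z^+_C)\to H^*(Z_C)$ is an isomorphism. ∎

**Proposition 5.3.** *For every $t\in U(K)$, the group $G^{(j)}$ acts trivially on $\mathcal J_{d,t}$ if $j>b_d$, and on $\mathcal H_t$ if $j>b_N$.*

*Proof.* If $j>b_d$, then $w\mapsto w^d$ is an isomorphism $\mathbb B_{j-v(d)}\to\mathbb B_j$. So if $(Z,Z^+)$ satisfies the hypothesis of Corollary 5.2 with $j'=j$, the corollary also applies to its preimage under the $d$-th power map of $T$.

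Apply this to a point of $\mathbb G_m$. Apply it also to the line $x+x'=1$ in $\mathbb G_m^2$, where one rescales the larger coordinate. It follows that $G^{(j)}$ fixes all $d$-th roots of elements of $K^\times$, and acts trivially on the cohomology of the Fermat curve of degree $d$. So it kills the Kummer and Jacobi sum characters of level $d$. This proves the claim for $\mathcal J_d$.

For $\mathcal H$, assume $n\geq1$. Let $Y\subset\mathbb G_m^{2n}$ be the smooth variety
$$x_i+x_i'=1\quad(1\le i\le n),\qquad\prod x_i=t.$$
Let $Y_N$ be its preimage under the $N$-th power map. By (4), the constituents of $\mathcal H_t$ over $K(\mu_N)$ occur in $H_c^*(Y_N)$, after a twist by Jacobi sum characters of level $N$. By Poincaré duality, it suffices to verify the hypothesis of Corollary 5.2 for $Y$, with $j'=j$.

Let $Y^+$ be the $j$-tube defined by the polynomials
$$x_i+x_i'-1,\qquad\prod x_i-t,\qquad\prod(1-x_i')-t.$$
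For each $i$ choose $z_i\in\{x_i,x_i'\}$ of least absolute value. Choose $i_0$ maximizing $|z_i/x_i|$, and call the maximum $\mu\le1$. These choices define finitely many monomial domains covering the torus.

Take a point of $Y^+$ in one of these domains. Multiplying the larger of $x_i,x_i'$ by an element of $\mathbb B_j$, we arrange that $x_i+x_i'=1$ for all $i$. Then
$$\Big|t^{-1}\prod x_i-1\Big|\le|p|^j\mu .$$
If $\mu=1$, this is the second tube condition. If $\mu<1$, then $|x_i'|\le\mu<|x_i|=1$ for all $i$. In that case the third condition forces $|1-t|\le\mu$ and gives the inequality.

Now change $x_{i_0}$ and $x'_{i_0}=1-x_{i_0}$ so that $\prod x_i=t$. Both move by at most $|p|^j|z_{i_0}|$, hence by factors in $\mathbb B_j$. The result is the unique point of $Y$ with the given coordinates $z_i$, $i\ne i_0$, and it depends rationally on them. This is the required product decomposition, with $a=n+1$. ∎

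## 6. Proof of (A) when $v(t-1)\le0$

We recall the Euler characteristic formula on discs. Let $\mathcal F$ be the middle extension to $\mathbb P^1_C$ of a lisse $\mathbb F_\ell$-sheaf of rank $n$, trivialized by a finite Galois cover. Put $D(x,r)=\{v(z-x)\ge r\}$.

Fix $x$. For all but finitely many $r$, the preimage of a thin annulus around $v(z-x)=r$ is a disjoint union of annuli. Choose one, with coordinate $w$. Let $\Pi$ be the unique Sylow $p$-subgroup of its stabilizer, and put
$$\delta_{\mathcal F}(x,r)=\sum_{1\ne\sigma\in\Pi}v\Big(\frac{\sigma w}w-1\Big)\,(n-\operatorname{tr}\sigma). \tag{7}$$
Here $\operatorname{tr}$ is the Brauer character, and the valuations are taken at any point above $v(z-x)=r$.

By Huber [Hu2] and Ramero [Ra, §3.3] (see also [We, §2]), $\delta_{\mathcal F}$ extends to a continuous piecewise linear function of $r$. Its value depends only on the disc $D(x,r)$. For all but finitely many $r$,
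$$\chi(D(x,r),\mathcal F)=n+\partial_r\delta_{\mathcal F}(x,r)-\sum_{z\in D(x,r)}(n-\dim\mathcal F_z). \tag{8}$$
Here $\chi=h^0-h^1$, since higher cohomology vanishes on a closed disc. If $\mathcal F$ is lisse at $x$, then $\delta_{\mathcal F}(x,r)=0$ for large $r$.

Assume $n\geq1$. By independence of $\ell$, we may take $\ell$ large and $\equiv1\pmod N$. Geometrically, the inclusion $\mathcal H\subset R^\kappa f_*\mathbb Q_\ell$ comes from Betti local systems over $\mathbb Z$. So for large $\ell$ the reduction of $\mathcal H$ is a subsheaf of $R^\kappa f_*\mathbb F_\ell$ on $U$, and $h_1-1$ still has rank one on it. Let $\mathcal F$ be the middle extension of this reduction.

**Lemma 6.1.** *$\delta_{\mathcal F}(0,r)=\rho(r)$ for all $r$.*

*Proof.* Take an annulus as in (7), with stabilizer of order $d$. Enlarge $K$ so that the annulus, its coordinate and the group action are defined over $K$, and normalize $w$ so that $|z|=|w|^d$.

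Let $t\in K$ be a good point in the image of the annulus. Let $y$ be a point of the annulus above $t$, and let $L=K(y)$. The group $\operatorname{Gal}(L/K)$ is a subgroup of the stabilizer, and
$$v_L(w(y))=[L:K]\,v_K(t)/d .$$
This is an integer and $p\nmid v_K(t)$. Hence $\Pi\subset\operatorname{Gal}(L/K)$ and $p\nmid v_L(w(y))$.

So $w(y)$ is a prime-to-$p$ power of a uniformizer $\pi_L$. For $\sigma\in\Pi$ we get $v(\sigma w/w-1)=v(\sigma\pi_L/\pi_L-1)$ at $y$. Thus (7) is the classical formula for $\operatorname{sw}\mathcal F_t$. By (B), $\delta_{\mathcal F}(0,v(t))=\rho(v(t))$.

As $K$ grows, the values $v(t)$ so obtained are dense. Continuity finishes the proof. ∎

Now let $t\in U(K)$ be arbitrary, and put $D_j=D(t,k+j)$.

**Lemma 6.2.** *For rational $j>0$, $\ \operatorname{codim}\mathcal F_t^{G^{(j)}}\le n-\chi(D_j,\mathcal F)$.*

*Proof.* The only vanishing cycle over $\mathbb G_m$ comes from the ordinary double point. So the stalk of $R^\kappa f_*\mathbb F_\ell$ at $1$ injects into a nearby stalk, with codimension at most $1$. Since $h_1\ne1$, its image is the full space of $h_1$-invariants. Thus $\mathcal F\subset R^\kappa f_*\mathbb F_\ell$ on all of $\mathbb G_m$.

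Let $Z=f^{-1}(D_j)$. By the comparison theorem [Hu1, §3.8] and the Leray spectral sequence, the map
$$H^\kappa(Z_C,\mathbb F_\ell)\to H^0(D_{j,C},R^\kappa f_*\mathbb F_\ell)$$
is surjective.

Let $Z^+\subset\mathbb G_m^l/\mathbb G_m$ be the $j$-tube defined by $y_l^{-1}\sum y_i$ and $f-t$. On the monomial domain $M$ where $|y_i|$ is maximal, rescaling $y_i$ gives $(Z\cap M)\times\mathbb B_j\cong Z^+\cap M$. By Corollary 5.2, $G^{(j)}$ acts trivially on $H^\kappa(Z_C,\mathbb F_\ell)$.

It therefore acts trivially on the subspace $H^0(D_{j,C},\mathcal F)$ of $\mathcal F_t$. This subspace has dimension at least $\chi(D_j,\mathcal F)$. ∎

Suppose $v(t-1)\le0$. Then no $D_j$ with $j>0$ contains $0$ or $1$. By (1), Lemma 6.2, (8) and Lemma 6.1,
$$\operatorname{sw}\mathcal H_t\le\int_0^\infty\big(n-\chi(D_j,\mathcal F)\big)\,dj=\delta_{\mathcal F}(t,k)=\delta_{\mathcal F}(0,k)=\rho(k).$$
This completes the proof of the conjecture as stated in [RRV].

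## 7. Proof of (A) when $v(t-1)>0$

Write $\equiv$ for equality, up to an additive constant, of the characters of wild inertia on stalks at $t$. Form $\gamma^*$ from $\gamma$ by replacing each entry $\pm mp^a$, with $p\nmid m$, by $m$ copies of $\pm p^a$.

**Lemma 7.1.** *$\mathcal T_\gamma\equiv\mathcal T_{\gamma^*}$.*

*Proof.* It suffices to treat a vector $\gamma'$ obtained by replacing one entry $\ell d$ by $\ell$ copies of $d$, where $\ell\ne p$ is prime. By independence of $\ell$, we may use this same prime for the coefficients.

Let $c$ permute the $\ell$ new coordinates of $X'=X_{\gamma',t}$ cyclically. Summing those coordinates identifies the fixed locus of $c$ with $X=X_{\gamma,t}$.

On $X'\setminus X$ the action is free. The isotypic parts of its compactly supported cohomology are computed by rank one sheaves on the quotient, and these sheaves are all congruent modulo $\ell$. So the isotypic parts have the same virtual character on wild inertia. Hence, for $\sigma$ in wild inertia,
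$$\operatorname{Tr}(c\sigma\mid R\Gamma_c(X'))=\operatorname{Tr}(\sigma\mid R\Gamma_c(X)).$$

Now count the fixed points of $c\circ\mathrm{Frob}_q$ on $X'$ as in (3). The first term is replaced by another polynomial in $q$. The factor $g(\chi^d)^\ell$ is replaced by the Gauss sum of $\chi^d\circ\mathrm{Norm}$ over $\mathbb F_{q^\ell}$, which equals $(-1)^{\ell-1}g(\chi^d)^\ell$ by Hasse–Davenport. By Chebotarev,
$$\operatorname{Tr}(c\sigma\mid R\Gamma_c(X'))=(-1)^{\ell-1}\operatorname{Tr}(\sigma\mid R\Gamma_c(X'))+\text{const}$$
on inertia. Since $\dim X'=\dim X+\ell-1$, the lemma follows. ∎

Apply the lemma also to the vectors $(\gamma,d,-d)$. Proposition 2.2(d) and Möbius inversion give $\mathcal J_{\gamma,mp^a}\equiv\varphi(m)\mathcal J_{\gamma^*,p^a}$ for $p\nmid m$. Proposition 2.2(a) then gives
$$\mathcal H_\gamma\equiv\mathcal H_{\gamma^*}+\sum_a\nu_a\,\mathcal J_{\gamma^*,p^a},\qquad\rho_\gamma=\rho_{\gamma^*}+\sum_a\nu_a\,\varphi(p^a)\,b_{p^a}.$$
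Here $\nu_a\ge0$ is the number of factors $\Phi_{p^a}$ that cancel when all roots of $q_0$ and $q_\infty$ are replaced by their $p$-primary components. By Proposition 5.3, $\operatorname{sw}\mathcal J_{p^a,t}\le\varphi(p^a)b_{p^a}$. So it suffices to prove (A) for $\gamma^*$.

We may therefore assume that every $|\gamma_i|$ is a power of $p$ and that $n\ge1$. By Proposition 2.2(d), we may delete all cancelling pairs other than $(1,-1)$. Then the largest absolute value $N>1$ occurs with only one sign, which by symmetry we take to be negative. Thus $q_\infty$ has roots of order $N$, while all roots of $q_0$ have smaller order.

Put $B=b_N$ and $s=v(t-1)>0$, and note that $k=0$. Take $\ell$ and $\mathcal F$ as in §6. Let $\mathcal L$ be a rank one Kummer sheaf of order $N$ on $\mathbb G_{m,C}$, and let $\mathcal G$ be the middle extension of $\mathcal F\otimes\mathcal L$ from $U$. At $\infty$ it has a nonzero invariant. At $0$ all its eigenvalues have exact order $N$. We need two facts about $\mathcal G$.

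**(i) $\chi(D_j,\mathcal G)\ge0$ for $j>0$.** We have
$$\chi(\mathbb P^1,\mathcal G)=-n+0+(n-1)+\dim\mathcal G_\infty\ge0 .$$
The open disc $\mathbb P^1\setminus D_j$ contains $0$, where the monodromy has no eigenvalue $1$. So $H^0_c=H^2_c=0$ on that disc, and its compactly supported Euler characteristic is at most $0$. Additivity gives (i).

**(ii) $\delta_{\mathcal G}(0,0)\ge nB$.** For $r>0$ we have $H^0(D(0,r),\mathcal G)=0$, so (8) gives $\partial_r\delta_{\mathcal G}(0,r)\le0$. For large $r$ the cover is a Kummer cover, and (7) gives
$$\delta_{\mathcal G}(0,r)=n\sum_{1\neq\zeta\in\mu_N}v(\zeta-1)(1-\zeta)=nB.$$
This gives (ii).

The singular point $1$ lies in $D_j$ exactly when $j\le s$. Integrating (8), and using Lemma 6.1 and (ii), we obtain
$$\int_0^\infty\big(n-\chi(D_j,\mathcal F)\big)\,dj=\rho(0)+s,\qquad\int_0^\infty\big(n-\chi(D_j,\mathcal G)\big)\,dj\ge nB+s .$$
By (i), the range $0<j\le B$ contributes at most $nB$ to the second integral. So the range $j>B$ contributes at least $s$.

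For $j>B$ the sheaf $\mathcal L$ is constant on $D_j$, so the two integrands agree there. Hence the range $j>B$ contributes at least $s$ to the first integral as well.

Finally, $G^{(j)}$ acts trivially on $\mathcal H_t$ for $j>B$, by Proposition 5.3. So (1) and Lemma 6.2 give
$$\operatorname{sw}\mathcal H_t\le\int_0^B\big(n-\chi(D_j,\mathcal F)\big)\,dj\le\rho(0).$$
This completes the proof of the Theorem. ∎

## References

[A+] M. Azon, M. Curcó-Iranzo, M. Khawaja, C. Maistret, D. Mocanu, *Conductor exponents for families of hyperelliptic curves*, arXiv:2410.21134.

[AG] A. Abdelraouf, G. Gugiatti, *Geometric realisation of hypergeometric local systems*, arXiv:2602.14204.

[AS] A. Abbes, T. Saito, *Ramification of local fields with imperfect residue fields*, Amer. J. Math. 124 (2002).

[BCM] F. Beukers, H. Cohen, A. Mellit, *Finite hypergeometric functions*, Pure Appl. Math. Q. 11 (2015).

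[CPV] P.-J. Cazorla García, A. Pacetti, L. Villagra Torcomian, *Trivial solutions in generalized Fermat equations*, arXiv:2611.10667.

[CV] P.-J. Cazorla García, L. Villagra Torcomian, *On the conductor of a family of Frey hyperelliptic curves*, arXiv:2503.21568.

[DK] V. Danilov, A. Khovanskii, *Newton polyhedra and an algorithm for computing Hodge–Deligne numbers*, Math. USSR Izv. 29 (1987).

[FS] L. Fargues, P. Scholze, *Geometrization of the local Langlands correspondence*, arXiv:2102.13459.

[Fu] W. Fulton, *Intersection Theory*, 2nd ed., Springer, 1998.

[GP] F. Golfieri Madriaga, A. Pacetti, *Hypergeometric motives and the generalized Fermat equation*, arXiv:2412.08804.

[Ha] S. Hattori, *Ramification theory and perfectoid spaces*, Compos. Math. 150 (2014).

[Hu1] R. Huber, *Étale Cohomology of Rigid Analytic Varieties and Adic Spaces*, Vieweg, 1996.

[Hu2] R. Huber, *Swan representations associated with rigid analytic curves*, J. reine angew. Math. 537 (2001).

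[Ka] N. Katz, *Exponential Sums and Differential Equations*, Ann. of Math. Studies 124, 1990.

[KS] K. Kato, T. Saito, *On the conductor formula of Bloch*, Publ. Math. IHÉS 100 (2004).

[LNV] P. Llorente, E. Nart, N. Vila, *Discriminants of number fields defined by trinomials*, Acta Arith. 43 (1984).

[Oc] T. Ochiai, *$\ell$-independence of the trace of monodromy*, Math. Ann. 315 (1999).

[PV] A. Pacetti, L. Villagra Torcomian, *On the generalized Fermat equation of signature $(5,p,3)$*, arXiv:2512.17845.

[Ra] L. Ramero, *Local monodromy in non-archimedean analytic geometry*, Publ. Math. IHÉS 102 (2005).

[RRV] D. Roberts, F. Rodriguez Villegas, *Hypergeometric motives*, Notices Amer. Math. Soc. 69 (2022); section numbers refer to arXiv:2109.00027.

[Sc] P. Scholze, *Étale cohomology of diamonds*, arXiv:1709.07343.

[Se] J.-P. Serre, *Local Fields*, Springer, 1979.

[Vi] I. Vidal, *Théorie de Brauer et conducteur de Swan*, J. Algebraic Geom. 13 (2004).

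[We] S. Wewers, *Swan conductors on the boundary of Lubin–Tate spaces*, arXiv:math/0511434.
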